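\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\Eeq}{\mathbb{E}_N^{eq}}

\begin{document}

\title[Two-component interacting Brownian motions]{A Short Proof of the Scaling Limit of Two-component Interacting Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seo's theorem that two types of locally interacting Brownian motions on the circle have the Maxwell--Stefan equation as their hydrodynamic limit. The friction term of the equation is obtained by counting crossings between the two types. An exact identity expresses this count through particle currents, and time reversal shows that the currents converge. No replacement lemma or Dirichlet form estimate is needed. Uniqueness is proved by an energy estimate, in a class of weak solutions that contains all limit points.
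\end{abstract}

\maketitle

\section{Introduction}

This article concerns the hydrodynamic limit of locally interacting Brownian motions (LIBM) with two types of particles. The particles move on a circle, reflect when they meet, and pass through each other at a rate proportional to their collision local time. Grigorescu \cite{G} found the limit of a tagged particle in the one-component system, and Seo \cite{S1} treated the two-color system, whose types differ only in name. Like the two-color exclusion process \cite{Q}, these systems are non-gradient. In \cite{S2}, Seo let the diffusivity and the interaction depend on the type, and derived the Maxwell--Stefan equation. This is the theorem we reprove. We know of no earlier proof other than that of \cite{S2}.

The central step of \cite{S2} replaces collision local times by local densities. It combines an entropy production bound and the Feynman--Kac formula with a chain of boundary estimates from \cite{S1}. Tightness, and a regularization needed to undo a nonlinear change of variables, also come from \cite{S1}. We use none of these. Local times cancel from our equations, and what remains is the net number of crossings between the two types, which an integration by parts makes accessible. The one estimate needed to take its limit comes from the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

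Uniqueness is quoted in \cite{S2} from Amann's theory \cite{A} and from results near equilibrium. These concern solutions more regular than the limit points are known to be. We prove directly that a continuous solution is unique among all weak solutions. Apart from the construction of the process and textbook facts, the only result we quote is the local \emph{existence} theorem for parabolic systems.

Several ingredients are borrowed. The cancellation of local times is the one behind the auxiliary martingales of \cite{G,S2}, and the coordinate in Section~\ref{s4} is, up to normalization, the change of variables of \cite{S2}. Comparison with equilibrium through entropy goes back to \cite{GPV}, and tightness by time reversal to \cite{LZ,T}. Empirical currents are familiar from large deviation theory \cite{BDGJL,BC}. Our treatment of crossings is a particle analogue of the weak continuity of Jacobians \cite{M}, which has been used differently in hyperbolic scaling limits \cite{FT}. The uniqueness argument is an $H^{-1}$ estimate, as in \cite{BMM} for another cross-diffusion system. Weak-strong uniqueness for Maxwell--Stefan systems by relative entropy is due to \cite{HJT}. Bothe \cite{B} recently obtained global strong solutions of the ternary system on bounded domains with no-flux conditions; we do not use this result.

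\subsection{Outline}
Section~\ref{s2} recalls the model and states the theorem. Section~\ref{s3} proves tightness and identifies the limit points. Section~\ref{s4} proves local and global uniqueness.

\section{Model and Main Result}\label{s2}

\subsection{Type of particles}
There are $N$ particles $x_1,\dots,x_N$ on $\T=\R/\mathbb{Z}$. Particle $i$ has type $c(i)\in\{1,2\}$, and $\cT_c=\cT_c^N$ is the set of indices of type $c$. Type $c$ has diffusivity $\sigma_c^2>0$, and we put $m_c=\sigma_c^{-2}$. The switching rates are
\[
\lambda_{12}=\lambda_{21}=\lambda\sigma_1^2\sigma_2^2\quad\text{with }\lambda>0\;,\qquad \lambda_{11},\,\lambda_{22}\ge0\ \text{arbitrary}.
\]
We fix a final time $T$ and usually omit the index $N$ from microscopic quantities.

\subsection{Formulation of the two-component LIBM}
The set $G_N\subset\T^N$ of configurations of distinct points splits into chambers, one for each cyclic order. The process $\x(t)$ lives on the disjoint union of the closed chambers, so a state records on which side of each other two colliding particles lie. Let $\nu$ be the periodic function with $\nu(x)=x$ on $[0,1)$. For $i\ne j$, the function $\nu_{ij}=\nu(x_i-x_j)$ extends continuously to each closed chamber, and $\nu_{ij}+\nu_{ji}=1$. Let $F_{ij}$ be the face where $x_i$ touches $x_j$ from the right. On it, $\nu_{ij}=0$ and $\nu_{ik}=\nu_{jk}$ for $k\ne i,j$.

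The LIBM of \cite[Section 2.2]{S2} has the following description.

\smallskip\noindent\emph{Reflection.} The positions, lifted continuously to $\R$, satisfy
\begin{equation}\label{sde}
dx_i=\sigma_{c(i)}\,d\beta_i+dK_i\;,\qquad K_i=\sigma_{c(i)}^2\sum_{j\ne i}(A_{ij}-A_{ji})\;.
\end{equation}
Here the $\beta_i$ are independent Brownian motions. The local time $A_{ij}$ is continuous, increases only on $F_{ij}$, and is given by
\begin{equation}\label{loc}
A_{ij}(t)=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_0^t\mathbf{1}\{\nu_{ij}(s)\le\epsilon\}\,ds\;.
\end{equation}

\noindent\emph{Switching.} Let $\Pi_{ij}(t)$ count the jumps from $F_{ij}$ to the same point of $F_{ji}$. The processes
\begin{equation}\label{jump}
M_{ij}=\Pi_{ij}-N\lambda_{c(i)c(j)}A_{ij}
\end{equation}
are orthogonal martingales with $\langle M_{ij}\rangle=N\lambda_{c(i)c(j)}A_{ij}$.

\smallskip\noindent\emph{Reversibility.} The process is Markov and reversible for Lebesgue measure $d\x$.

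\smallskip
We write $\mathbb{P}_N$ for the law of the process started from $f_N^0\,d\x$, and $\mathbb{P}_N^{eq}$ for its law started from $d\x$.

\subsection{Main result}
Let $\mu_c^N(t)=N^{-1}\sum_{i\in\cT_c}\delta_{x_i(t)}$, and let $\mathbb{Q}_N$ be the law of $(\mu_1^N,\mu_2^N)$ on $C([0,T],\mathscr{M}(\T)^2)$ under $\mathbb{P}_N$. Measures carry the weak topology.

\begin{assumption}\label{a1}
There is a pair of densities $\trho^{\,0}=(\rho_1^0,\rho_2^0)^\dagger$ such that $\mu_c^N(0)\rightharpoonup\rho_c^0\,dx$ in probability. There is a constant $C_0$ such that $\int f_N^0\log f_N^0\,d\x\le C_0N$ for all $N$.
\end{assumption}

The masses $\overline\rho_c=\int_\T\rho_c^0\,dx$ then satisfy $\overline\rho_1+\overline\rho_2=1$. For $\trho=(\rho_1,\rho_2)^\dagger$, put $\rho=\rho_1+\rho_2$ and $U(\trho)=\lambda+m_1\rho_1+m_2\rho_2$. The limit equation is
\begin{equation}\label{pde}
\partial_t\trho=\frac12\partial_x\big[D(\trho)\,\partial_x\trho\,\big]\;,\qquad
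D(\trho)=\frac1{U(\trho)}\begin{pmatrix}\rho_1+\lambda\sigma_1^2&\rho_1\\ \rho_2&\rho_2+\lambda\sigma_2^2\end{pmatrix}.
\end{equation}
Unless indicated otherwise, $\iint$ and $L^p$ refer to $[0,T]\times\T$.

\begin{defn}\label{weak}
A non-negative pair $\trho$ is a \emph{weak solution} of \eqref{pde} if $t\mapsto\trho(t,x)dx$ is weakly continuous and starts from $\trho^{\,0}dx$, if $\partial_x\trho\in L^1$, and if the flux $(J_1,J_2)^\dagger=-\frac12D(\trho)\partial_x\trho$ satisfies, for $c=1,2$,
\begin{equation}\label{ce}
\rho_c\in L^3\;,\quad J_c\in L^{3/2}\;,\quad\iint(\rho_c\,\partial_t\phi+J_c\,\partial_x\phi)=0\quad\text{for all }\phi\in C_c^\infty((0,T)\times\T)\;.
\end{equation}
\end{defn}

The class of weak solutions is left implicit in \cite{S2}. Since $D$ is bounded on $[0,\infty)^2$, ours contains the usual ones, in which $\rho_c$ or $\sqrt{\rho_c}$ belongs to $L^2(0,T;H^1)$.

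\begin{rem}\label{test}
By mollification, \eqref{ce} extends to every bounded $\phi$ with compact support in $(0,T)\times\T$ such that $\partial_t\phi\in L^{3/2}$ and $\partial_x\phi\in L^3$.
\end{rem}

\begin{thm}\label{main}
Under Assumption~\ref{a1}, the family $\{\mathbb{Q}_N\}$ is tight, and each limit point is concentrated on trajectories $\trho(t,x)dx$ where $\trho$ is a weak solution of \eqref{pde}. Moreover:
\begin{enumerate}
\item (Local result) If $\trho^{\,0}\in H^1(\T)^2$, there is $t^+(\trho^{\,0})>0$ such that the weak solution is unique for every $T\le t^+(\trho^{\,0})$.
\item (Global result) There is $\epsilon=\epsilon(\lambda,\sigma_1,\sigma_2)>0$ such that, if $\sum_c\|\rho_c^0-\overline\rho_c\|_{H^1}<\epsilon$, the weak solution is unique for every $T>0$.
\end{enumerate}
In both cases, $\mathbb{Q}_N$ converges weakly to the Dirac mass at this solution.
\end{thm}

This contains the main theorem of \cite{S2}, where (1) is stated for $W^{1,p}$ data with $p>2$, and (2) under smallness in $H^2$.

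To see the idea, write the flux law in Maxwell--Stefan form:
\begin{equation}\label{ms}
\begin{aligned}
m_1J_1+\lambda_{12}^{-1}(\rho_2J_1-\rho_1J_2)&=-\tfrac12\partial_x\rho_1\;,\\
m_2J_2-\lambda_{12}^{-1}(\rho_2J_1-\rho_1J_2)&=-\tfrac12\partial_x\rho_2\;.
\end{aligned}
\end{equation}
The only nonlinear term, $\rho_2J_1-\rho_1J_2$, is the net rate at which type $1$ overtakes type $2$. If it is replaced by the actual count of crossings, the particles satisfy \eqref{ms} up to a small martingale. It remains to take the limit of that count, and this step is purely kinematic.

\section{Hydrodynamic Limit}\label{s3}

\subsection{Comparison with equilibrium}
Let $\xi_N=N^{-1}\log^+f_N^0(\x(0))$. Assumption~\ref{a1} gives $\EN\xi_N\le C_0+1$. Call a path functional $\Phi_N$ \emph{admissible} if $\Eeq e^{N\Phi_N}\le1$.

\begin{lem}\label{transfer}
Let $\Phi_N$ be admissible. If it is bounded below, then $\EN\Phi_N\le C_0+1$. On any probability space carrying processes with laws $\mathbb{P}_N$, we have $\limsup_N(\Phi_N-\xi_N)\le0$ almost surely.
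\end{lem}

\begin{proof}
Since $d\mathbb{P}_N/d\mathbb{P}_N^{eq}=f_N^0(\x(0))\le e^{N\xi_N}$, we have $\EN e^{N(\Phi_N-\xi_N)}\le1$. Jensen's inequality gives the first claim. Markov's inequality gives $\mathbb{P}_N[\Phi_N-\xi_N>\epsilon]\le e^{-N\epsilon}$, and the Borel--Cantelli lemma gives the second.
\end{proof}

\subsection{Time reversal}
For semimartingales $X$ and $V$, the Stratonovich integral $\int V\circ dX=\int V_-\,dX+\frac12[V,X]$ is the limit in probability of
\begin{equation}\label{sums}
\sum_k\tfrac12\big(V(t_k)+V(t_{k+1})\big)\big(X(t_{k+1})-X(t_k)\big)\;,\qquad t_k=kT/n\;,
\end{equation}
as $n\to\infty$. A \emph{field} is a family $g=(g_i)_{i\le N}$ of functions $g_i(t,\x)$ that are smooth on each closed chamber; they may jump between chambers. Its current and its norm are
\[
J_c^N(g)=\frac1N\sum_{i\in\cT_c}\int_0^Tg_i(t,\x(t))\circ dx_i(t)\;,\qquad
\|g\|_{N,c}^2=\frac1N\sum_{i\in\cT_c}\int_0^Tg_i(t,\x(t))^2\,dt\;.
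\]
A function $\phi(t,x)$ is identified with the family $\phi(t,x_i)$.

Under $\mathbb{P}_N^{eq}$, the reversed path $\widehat\x(t)=\x(T-t)$, taken right-continuous, has the same law as $\x$. It therefore satisfies \eqref{sde} with independent Brownian motions $\widehat\beta_i$ in its own filtration. By \eqref{loc}, its local times are $A_{ij}(T)-A_{ij}(T-t)$. Hence, for $s<t$,
\begin{equation}\label{fb}
\begin{aligned}
x_i(t)-x_i(s)&=\sigma_{c(i)}\big[\beta_i(t)-\beta_i(s)\big]+K_i(t)-K_i(s)\;,\\
x_i(s)-x_i(t)&=\sigma_{c(i)}\big[\widehat\beta_i(T-s)-\widehat\beta_i(T-t)\big]+K_i(t)-K_i(s)\;.
\end{aligned}
\end{equation}
The next bound involves neither the derivatives nor the jumps of the field.

\begin{prop}\label{key}
For every field $g$ and $a\in\R$, the functional $aJ_c^N(g)-\frac12a^2\sigma_c^2\|g\|_{N,c}^2$ is admissible.
\end{prop}

\begin{proof}
We may take $a=1$. Put $V_i(t)=g_i(t,\x(t))$. In the sum \eqref{sums} for $\int V_i\circ dx_i$, use the first line of \eqref{fb} for the increment multiplying $V_i(t_k)$, and the second line for the increment multiplying $V_i(t_{k+1})$. The terms containing $K_i$ add up to
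\[
-\frac12\sum_k\big(V_i(t_{k+1})-V_i(t_k)\big)\big(K_i(t_{k+1})-K_i(t_k)\big)\;.
\]
This tends to $-\frac12[V_i,K_i]_T=0$, because $K_i$ is continuous and of finite variation. The other terms are forward and backward It\^o sums. Thus $NJ_c^N(g)=\frac12(W-\widehat W)$, where
\[
W=\sigma_c\sum_{i\in\cT_c}\int_0^Tg_i(t,\x(t))\,d\beta_i\;,\qquad
\widehat W=\sigma_c\sum_{i\in\cT_c}\int_0^Tg_i(T-t,\widehat\x(t))\,d\widehat\beta_i\;.
\]
Both are terminal values of continuous martingales with total bracket $\Lambda=N\sigma_c^2\|g\|_{N,c}^2$. By the Cauchy--Schwarz inequality,
\[
\Eeq e^{NJ_c^N(g)-\Lambda/2}\le\big(\Eeq e^{W-\Lambda/2}\big)^{1/2}\big(\Eeq e^{-\widehat W-\Lambda/2}\big)^{1/2}\le1\;.\qedhere
\]
\end{proof}

\subsection{Tightness}

\begin{prop}\label{tight}
The family $\{\mathbb{Q}_N\}$ is tight.
\end{prop}

\begin{proof}
Let $\omega_\delta$ denote the modulus of continuity on $[0,T]$, and let $\sigma=\max(\sigma_1,\sigma_2)$. Subtracting the two lines of \eqref{fb} gives $\omega_\delta(x_i)\le\frac\sigma2[\omega_\delta(\beta_i)+\omega_\delta(\widehat\beta_i)]$. Fix $a>0$. By Cauchy--Schwarz, independence and dominated convergence,
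\[
\Eeq\exp\Big\{a\sum_i\omega_\delta(x_i)\Big\}\le\big(\mathbb{E}\,e^{a\sigma\omega_\delta(\beta_1)}\big)^N\le e^N
\]
for all $\delta\le\delta(a)$. Lemma~\ref{transfer} now gives $\EN[N^{-1}\sum_i\omega_\delta(x_i)]\le(C_0+2)/a$ for all $N$. The average $N^{-1}\sum_i\omega_\delta(x_i)$ bounds the modulus of continuity of $\mu_c^N$ in the bounded Lipschitz metric. The measures of mass at most one form a compact set, so the Arzel\`a--Ascoli criterion applies.
\end{proof}

\subsection{Crossings}
All we need to know about the local times is their order of magnitude.

\begin{lem}\label{lt}
We have $\EN\sum_{i\ne j}A_{ij}(T)\le CN^2$, with $C$ independent of $N$.
\end{lem}

\begin{proof}
The function $\Theta=\sum_{i<j}m_{c(i)}m_{c(j)}\nu_{ij}\nu_{ji}$ does not jump at switchings, and $0\le\Theta\le CN^2$. With $b_i=\sum_{j\ne i}m_{c(j)}(\nu_{ji}-\nu_{ij})$, It\^o's formula gives
\[
d\Theta=\sum_i\sigma_{c(i)}^{-1}b_i\,d\beta_i+\sum_{i\ne k}(b_i-b_k)\,dA_{ik}-\sum_{i\ne j}m_{c(j)}\,dt\;.
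\]
On $F_{ik}$ we have $b_i-b_k=m_{c(i)}+m_{c(k)}$. Integrate over $[0,T]$ and take expectations.
\end{proof}

The net number of times that particle $i$ has overtaken particle $j$ is $n_{ij}=\Pi_{ji}-\Pi_{ij}$. For $\phi\in C_c^\infty((0,T)\times\T)$, write $\phi^i(t)=\phi(t,x_i(t))$ and define the \emph{crossing current}
\[
R^N(\phi)=\frac1{N^2}\sum_{i\in\cT_1,\,j\in\cT_2}\int_0^T\phi^i\,dn_{ij}\;.
\]
We compute it in two ways. The first uses the dynamics and is the microscopic form of \eqref{ms}.

\begin{prop}\label{balance}
There are random variables $\varepsilon_c^N$ with $\EN|\varepsilon_c^N|^2\le C(\phi)/N$ such that
\begin{equation}\label{bal}
\begin{aligned}
m_1J_1^N(\phi)+\lambda_{12}^{-1}R^N(\phi)&=\frac12\int_0^T\langle\mu_1^N,\partial_x\phi\rangle\,dt+\varepsilon_1^N\;,\\
m_2J_2^N(\phi)-\lambda_{12}^{-1}R^N(\phi)&=\frac12\int_0^T\langle\mu_2^N,\partial_x\phi\rangle\,dt+\varepsilon_2^N\;.
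\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Insert \eqref{sde} in $J_1^N(\phi)$. Since $\phi^i=\phi^j$ on the support of $dA_{ij}$, the local times between two particles of type $1$ cancel in pairs. Therefore
\[
m_1J_1^N(\phi)=\frac12\int_0^T\langle\mu_1^N,\partial_x\phi\rangle\,dt+\frac1{N\sigma_1}\sum_{i\in\cT_1}\int_0^T\phi^i\,d\beta_i+\frac1N\sum_{i\in\cT_1,\,j\in\cT_2}\int_0^T\phi^i\,d(A_{ij}-A_{ji})\;.
\]
The Brownian term has second moment $O(N^{-1})$. By \eqref{jump}, the last term equals
\[
-\lambda_{12}^{-1}R^N(\phi)+\frac1{\lambda_{12}N^2}\sum_{i\in\cT_1,\,j\in\cT_2}\int_0^T\phi^i\,d(M_{ji}-M_{ij})\;.
\]
By Lemma~\ref{lt}, this martingale has second moment at most $CN^{-3}\EN\sum A_{ij}(T)=O(N^{-1})$. For type $2$ the computation is the same, and the local time term has the opposite sign.
\end{proof}

The second computation uses only the geometry of the circle. Define the fields
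\begin{equation}\label{pq}
p_i^N=\frac1N\sum_{j\in\cT_2\setminus\{i\}}\big[\phi(t,x_i)+\nu_{ij}\,\partial_x\phi(t,x_i)\big]\;,\qquad q_j^N=\frac1N\sum_{i\in\cT_1}\phi(t,x_i)\;,
\end{equation}
and let $h^N(t,x)=\int\nu(x-y)\,\mu_2^N(t,dy)$.

\begin{lem}\label{kin}
Almost surely,
\[
R^N(\phi)=J_1^N(p^N)-J_2^N(q^N)+\int_0^T\langle\mu_1^N,h^N\partial_t\phi\rangle\,dt\;.
\]
\end{lem}

\begin{proof}
The process $\nu_{ij}$ follows $x_i-x_j$, except that it jumps by $-1$ when $i$ overtakes $j$ and by $+1$ when $j$ overtakes $i$. That is, $dn_{ij}=dx_i-dx_j-d\nu_{ij}$. Since $\phi^i$ vanishes at $t=0$ and $t=T$, summation by parts in \eqref{sums} gives
\[
\int_0^T\phi^i\,dn_{ij}=\int_0^T\phi^i\circ dx_i-\int_0^T\phi^i\circ dx_j+\int_0^T\nu_{ij}\circ d\phi^i\;.
\]
As $x_i$ is continuous, the chain rule $d\phi^i=\partial_t\phi\,dt+\partial_x\phi\circ dx_i$ applies in the last integral. Sum over $i$ and $j$, and note that $N^{-1}\sum_{j\in\cT_2}\nu_{ij}(t)=h^N(t,x_i(t))$ for almost every $t$.
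\end{proof}

\subsection{Convergence of currents}
Let $\mathbb{Q}_\infty$ be the limit of $\mathbb{Q}_N$ along a subsequence, which we thin so that $\sum1/N<\infty$. By Skorokhod's theorem, we may assume that $\mu_c^N\to\mu_c$ in $C([0,T],\mathscr{M}(\T))$ almost surely, where $(\mu_1,\mu_2)$ has law $\mathbb{Q}_\infty$. Sampling each particle system from its conditional law given $(\mu_1^N,\mu_2^N)$ puts all the systems on this probability space.

Fix a countable subset $\mathcal{C}$ of $C_c^\infty((0,T)\times\T)$ that is a vector space over the rationals and is dense in the $C^1$ norm. Let $\mathcal{G}$ be the countable family formed by the sequences of fields $\phi$, $\partial_x\phi$, $(p^N)$ and $(q^N)$, for $\phi\in\mathcal{C}$.

\begin{prop}\label{conv}
The following holds almost surely, for $c=1,2$.
\begin{enumerate}
\item For every $t$, the measure $\mu_c(t)$ has a density $\rho_c(t,\cdot)$.
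\item There are a further subsequence, which may depend on the sample point, and functions $J_c=u_c\rho_c$ with $\iint u_c^2\rho_c<\infty$, such that
\[
J_c^N(g^N)\longrightarrow\iint gJ_c
\]
whenever $(g^N)\in\mathcal{G}$, $g\in C_c((0,T)\times\T)$ and $\|g^N-g\|_{N,c}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Fatou's lemma, $\xi=\liminf\xi_N$ is almost surely finite. We apply Lemma~\ref{transfer} below to countably many sequences of functionals. Fix a sample point where all these applications hold, and pass to a subsequence along which $\xi_N\to\xi$.

(1) Under $\mathbb{P}_N^{eq}$, the positions at time $t$ are independent and uniform. Hence the functional $\langle\mu_1^N(t)+\mu_2^N(t),\psi\rangle-\log\int e^\psi dx$ is admissible, and
\[
\langle\mu_1(t)+\mu_2(t),\psi\rangle\le\xi+\log\int_\T e^\psi\,dx
\]
for rational $t$ and for $\psi$ in a countable dense subset of $C(\T)$. By continuity, this holds for all $t$ and all continuous $\psi$. By monotone convergence, it holds for $\psi=a\mathbf{1}_O$ with $a>0$ and $O$ open. So an open set of length at most $e^{-a}$ has mass at most $(\xi+\log2)/a$, which proves (1).

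(2) Apply Proposition~\ref{key} to $g^N-\psi$, with $(g^N)\in\mathcal{G}$, $\psi\in\mathcal{C}$ and $a$ rational of either sign. Optimizing over $a$, we obtain
\begin{equation}\label{bound}
\limsup_N|J_c^N(g^N)-J_c^N(\psi)|\le\sigma_c\sqrt{2\xi}\,\limsup_N\|g^N-\psi\|_{N,c}\;.
\end{equation}
For $g^N=0$, the right side is $\sigma_c(2\xi\iint\psi^2\rho_c)^{1/2}$. Along a diagonal subsequence, $J_c^N(\psi)$ therefore converges for every $\psi\in\mathcal{C}$, and the limit extends to a bounded linear functional on $L^2(\rho_c\,dx\,dt)$. By the Riesz theorem, it has the form $\iint\psi u_c\rho_c$. Finally, if $\|g^N-g\|_{N,c}\to0$, the right side of \eqref{bound} is at most $\sigma_c\sqrt{2\xi T}\,\|g-\psi\|_\infty$. Let $\psi\to g$ uniformly.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
Tightness is Proposition~\ref{tight}. Since $\sum1/N<\infty$, the errors in \eqref{bal} tend to zero almost surely for every $\phi\in\mathcal{C}$. Fix a sample point where this holds, together with Lemma~\ref{kin}, Proposition~\ref{conv} and $\mu_c(0)=\rho_c^0\,dx$. We show that $\trho=(\rho_1,\rho_2)^\dagger$ is a weak solution. Linear identities proved for $\phi\in\mathcal{C}$ extend to all test functions by density.

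\smallskip\noindent\emph{Step 1: the continuity equation.}
The chain rule gives $\int_0^T\langle\mu_c^N,\partial_t\phi\rangle dt+J_c^N(\partial_x\phi)=0$. In the limit, $\partial_t\rho_c+\partial_xJ_c=0$. Adding the two lines of \eqref{bal} and taking the limit gives
\begin{equation}\label{total}
m_1J_1+m_2J_2=-\tfrac12\partial_x\rho\;.
\end{equation}
Since $\rho(t)$ has mass one, for almost every $t$ we have
\[
\|\rho(t)\|_{L^\infty(\T)}\le1+\|\partial_x\rho(t)\|_{L^1(\T)}\le1+C\sum_c\Big(\int_\T u_c^2\rho_c\,dx\Big)^{1/2}\;.
\]
The right side is square integrable in $t$, so $\iint\rho^3\le\int_0^T\|\rho(t)\|_{L^\infty(\T)}^2\,dt<\infty$. Then $J_c=(u_c\sqrt{\rho_c})\sqrt{\rho_c}$ is the product of an $L^2$ function and an $L^6$ function, so $J_c\in L^{3/2}$. This proves \eqref{ce} for the pair $(\rho_c,J_c)$.

\smallskip\noindent\emph{Step 2: the crossing current.}
Let $h(t,x)=\int\nu(x-y)\rho_2(t,y)\,dy$. The function $\nu$ is bounded with a single discontinuity, and $\mu_2(t)$ has no atoms. Hence $h$ is continuous, and $h^N(t_N,x_N)\to h(t,x)$ whenever $(t_N,x_N)\to(t,x)$. Thus $h^N\to h$ uniformly. It follows that the fields \eqref{pq} converge, in the sense of Proposition~\ref{conv}, to $\overline\rho_2\phi+h\,\partial_x\phi$ and to $q(t)=\int_\T\phi\rho_1\,dx$. By Lemma~\ref{kin},
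\[
\lim_NR^N(\phi)=\iint\big[\overline\rho_2\phi J_1-qJ_2+h\,(\rho_1\partial_t\phi+J_1\partial_x\phi)\big]\;.
\]
Since $\nu'=1-\delta_0$ and $\partial_t\rho_2=-\partial_xJ_2$, we have
\[
\partial_xh=\overline\rho_2-\rho_2\in L^3\;,\qquad\partial_th=J_2-\int_\T J_2\,dx\in L^{3/2}\;.
\]
By Remark~\ref{test}, we may test the continuity equation for $\rho_1$ with $h\phi$. This gives
\[
\iint h\,(\rho_1\partial_t\phi+J_1\partial_x\phi)=\iint\big[-\phi\rho_1J_2+qJ_2-\overline\rho_2\phi J_1+\phi\rho_2J_1\big]\;,
\]
and therefore $\lim_NR^N(\phi)=\iint\phi\,(\rho_2J_1-\rho_1J_2)$.

\smallskip\noindent\emph{Step 3: the flux law.}
The limit of \eqref{bal} is now \eqref{ms}. In particular $\partial_x\rho_c\in L^1$. Multiply the $c$th line of \eqref{ms} by $\lambda\sigma_c^2$ and use $\lambda_{12}^{-1}=m_1m_2/\lambda$ to obtain
\[
UJ_c-\rho_c(m_1J_1+m_2J_2)=-\tfrac12\lambda\sigma_c^2\,\partial_x\rho_c\;.
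\]
By \eqref{total}, this reads
\begin{equation}\label{flux}
UJ_c=-\tfrac12\big(\rho_c\,\partial_x\rho+\lambda\sigma_c^2\,\partial_x\rho_c\big)\;,
\end{equation}
which is the flux law of Definition~\ref{weak}.
\end{proof}

\begin{rem}
The same argument, with one crossing current for each pair of types, applies to any finite number of types and any rates $\lambda_{cd}=\lambda_{dc}>0$. The limit points then satisfy $\partial_t\rho_c+\partial_xJ_c=0$ and $m_cJ_c+\sum_{d\ne c}\lambda_{cd}^{-1}(\rho_dJ_c-\rho_cJ_d)=-\frac12\partial_x\rho_c$.
\end{rem}

\section{Uniqueness}\label{s4}

For $r\in[0,\infty)^2$, the matrix $D(r)$ has positive trace and determinant $\lambda\sigma_1^2\sigma_2^2/U(r)>0$. Its eigenvalues thus have positive real parts. The Lyapunov matrix $S(r)=2\int_0^\infty e^{-sD(r)^\dagger}e^{-sD(r)}ds$ is symmetric, positive definite and continuous in $r$. It satisfies $SD+D^\dagger S=2I$, that is,
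\begin{equation}\label{lyap}
\zeta\cdot S(r)D(r)\zeta=|\zeta|^2\qquad\text{for all }\zeta\in\R^2\;.
\end{equation}

\subsection{The mass coordinate}
Let $\trho$ be a weak solution. Its flux satisfies \eqref{flux}, and hence \eqref{total}. Thus $\partial_tU=\frac12\partial_x^2\rho$, and $L=\int_\T U\,dx$ is constant in time. Define $Y(t,\cdot)$ on $\R$ by
\[
\partial_xY=U(\trho)\;,\qquad\int_0^1Y(t,x)\,dx=0\;.
\]
Then $Y$ is continuous, since $U\,dx$ is weakly continuous in $t$ and has no atoms. The function $Y-L(x-\frac12)$ is the periodic primitive of $U-L$ with mean zero. Consequently,
\[
\partial_tY=\tfrac12\partial_x\rho=-(m_1J_1+m_2J_2)\in L^{3/2}\;.
\]
As $U\ge\lambda$, the map $Y(t,\cdot)$ induces a homeomorphism from $\T$ onto $\T_L=\R/L\mathbb{Z}$ with Lipschitz inverse. Define $r$ and $v$ on $[0,T]\times\T_L$ by
\[
r(t,Y(t,x))=\trho(t,x)\;,\qquad v_c=m_cr_c/U(r)\in[0,1]\;.
\]

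\begin{lem}\label{lag}
We have $r\in L^1(0,T;W^{1,1}(\T_L))$. The function $v$ is weakly continuous in time, and $\partial_tv=\frac\lambda2\partial_y^2r$ in the sense of distributions.
\end{lem}

\begin{proof}
The first claim follows from $\int|\partial_yr_c|\,dy=\int|\partial_x\rho_c|\,dx$. The measure $v_c\,dy$ is the image of $m_c\rho_c\,dx$ under $Y(t,\cdot)$, which gives the second. For $\varphi\in C_c^\infty((0,T)\times\T_L)$, Remark~\ref{test} allows the test function $\varphi(t,Y(t,x))$ in \eqref{ce}. By \eqref{flux}, we have $\rho_c\partial_tY+J_c\partial_xY=-\frac12\lambda\sigma_c^2\partial_x\rho_c$. Therefore
\[
\iint m_c\rho_c\,(\partial_t\varphi)(t,Y)=\frac\lambda2\iint\partial_x\rho_c\,(\partial_y\varphi)(t,Y)\;.
\]
Changing variables to $y$ gives the equation.
\end{proof}

\subsection{Uniqueness of continuous solutions}

\begin{thm}\label{uniq}
If a weak solution $\trho^{\,*}$ is continuous on $[0,T]\times\T$, then it is the only weak solution with its initial condition.
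\end{thm}

\begin{proof}
Let $\trho$ be a weak solution with the same initial condition, and mark by a star the objects built from $\trho^{\,*}$. The two solutions have the same $L$, and $w=v-v^*$ vanishes at $t=0$. Write $U=U(r)$, $U^*=U(r^*)$ and $D^*=D(r^*)$. Since $w_1+w_2=\lambda/U^*-\lambda/U$,
\[
U^*(D^*w)_c=\lambda\sigma_c^2w_c+r_c^*(w_1+w_2)=\lambda(r_c-r_c^*)/U\;.
\]
Thus, with the positive scalar $a=UU^*$,
\begin{equation}\label{alg}
\lambda(r-r^*)=aD^*w\;.
\end{equation}
The matrix here depends only on the continuous solution. The rough solution enters only through $a$, and $\int_0^T\|a(t)\|_{L^\infty}dt<\infty$ by Lemma~\ref{lag}.

Put $Z(t)=\frac\lambda2\int_0^t\partial_y(r-r^*)\,ds$. By Lemma~\ref{lag} and \eqref{alg},
\[
\partial_yZ=w\;,\qquad\partial_tZ=\tfrac12\partial_y(aD^*w)\in L^1\;.
\]
Each $Z(t)$ has mean zero and $w$ is bounded, so $Z$ is bounded. Since $r^*$ is continuous, we can approximate $S(r^*)$ uniformly by a smooth, symmetric, positive definite matrix $P(t,y)$. By \eqref{lyap}, we may choose $P$ so that $\zeta\cdot PD^*\zeta\ge\frac12|\zeta|^2$ everywhere. The function $E(t)=\int Z\cdot PZ\,dy$ is absolutely continuous, and
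\begin{align*}
E'&=\int Z\cdot(\partial_tP)Z\,dy-\int a\,\big[Pw+(\partial_yP)Z\big]\cdot D^*w\,dy\\
&\le C\int|Z|^2\,dy+\int a\,\big(C|Z||w|-\tfrac12|w|^2\big)\,dy\;\le\;C'\big(1+\|a(t)\|_{L^\infty}\big)E\;.
\end{align*}
As $E(0)=0$, Gronwall's lemma gives $Z=0$. Hence $w=0$, and $r=r^*$ by \eqref{alg}.

The inverses of $Y(t,\cdot)$ and $Y^*(t,\cdot)$ now have the same derivative $1/U(r)$. So $Y(t,x)=Y^*(t,x+\theta)$ for some $\theta=\theta(t)$. Both functions are strictly increasing and have integral zero over $[0,1]$, which forces $\theta=0$. Therefore $\trho=\trho^{\,*}$.
\end{proof}

\subsection{Local and global results}
It remains to produce one continuous solution. We use the standard local existence theorem of Amann \cite{A}, in the periodic, sign-preserving form given by Gallagher and Moussa.

\begin{thm}[{\cite[Theorem 3]{GM}, with $d=s=1$ and no source terms}]\label{exist}
Let $B(u)=B_0(u)+\operatorname{diag}(u)B_1(u)$, where $B_0$ and $B_1$ are smooth $2\times2$ matrix functions on $\R^2$ and $B_0$ is diagonal. Suppose that, for $u\in[0,\infty)^2$, the entries of $B_0(u)$ are non-negative and the eigenvalues of $B(u)$ have positive real parts. Then, for every non-negative $u^0\in H^1(\T)^2$, there are $t^*\in(0,\infty]$ and a non-negative solution of $\partial_tu=\partial_x[B(u)\partial_xu]$ with $u(0)=u^0$, which belongs to $C([0,T];H^1)\cap L^2(0,T;H^2)$ for every $T<t^*$. If $t^*<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\uparrow t^*$.
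\end{thm}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{main}]
Theorem~\ref{exist} applies to $B=\frac12D$, once the factor $1/U$ is extended smoothly outside $[0,\infty)^2$. The resulting solution $u$ with $u(0)=\trho^{\,0}$ is a continuous weak solution on $[0,T]$ for every $T<t^*$. By Theorem~\ref{uniq}, part (1) holds with any $t^+\in(0,t^*)$.

For part (2), we show that $t^*=\infty$. Norms are now taken over $\T$. Let $\overline u=(\overline\rho_1,\overline\rho_2)^\dagger$, which is the mean of $u(t)$ for every $t$, and let $\mathcal{E}=\int u_x\cdot S(\overline u)u_x\,dx$. The vector $\overline u$ lies in the compact segment $\overline\rho_1+\overline\rho_2=1$ of $[0,\infty)^2$, and $D$ is Lipschitz on $[0,\infty)^2$. So the constants below depend only on $\lambda,\sigma_1,\sigma_2$. By \eqref{lyap},
\begin{align*}
\mathcal{E}'&=-\|u_{xx}\|_2^2-\int S(\overline u)u_{xx}\cdot\big[(D(u)-D(\overline u))u_{xx}+D(u)_x\,u_x\big]\,dx\\
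&\le-\big(1-C\sqrt{\mathcal{E}}\,\big)\|u_{xx}\|_2^2\;,
\end{align*}
where we used $\|u-\overline u\|_\infty\le C\|u_x\|_2$ and $\|u_x\|_\infty\le C\|u_{xx}\|_2$. Choose $\epsilon$ so small that the hypothesis of (2) implies $C\sqrt{\mathcal{E}(0)}<1$. Then $\mathcal{E}$ never increases, $\|u(t)\|_{H^1}$ stays bounded, and $t^*=\infty$. Theorem~\ref{uniq} gives uniqueness for every $T$.

In both cases, the tight family $\{\mathbb{Q}_N\}$ has the Dirac mass at $u(t,x)dx$ as its only limit point, and therefore converges to it.
\end{proof}

\end{document}
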